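# Gaussians are extremal for Weyl quantization: the exact norm from $L^p$ to every Schatten class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dereziński and Karczmarczyk computed the operator and trace norms of the Weyl quantization of a Gaussian. We show that Gaussians give the sharp bound for arbitrary symbols. We find the norm of Weyl quantization from $L^p(\mathbb R^{2d})$ to the Schatten class $S^q$ for every pair $(p,q)$ for which it is finite, and we find all extremizers for $1<p<2$. The norm was previously known only on the boundary of the admissible triangle of exponents. We also obtain the exact norms of Gaussian-smoothed quantizations for $p\le2\le q$, and a sharp entropy inequality.

## 1. Introduction

Write $z=(x,\xi)\in\mathbb R^{2d}$. The Weyl quantization $\mathrm{Op}(a)$ is the operator on $L^2(\mathbb R^d)$ with kernel
$$(2\pi)^{-d}\int a\Big(\frac{x+y}2,\xi\Big)e^{i\xi\cdot(x-y)}\,d\xi .$$
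The norm $\|T\|_{S^q}$ is the $\ell^q$ norm of the singular values of $T$, and $p'$ is the exponent conjugate to $p$.

Dereziński and Karczmarczyk [DK] computed $\|\mathrm{Op}(a)\|_{S^1}$ and $\|\mathrm{Op}(a)\|_{S^\infty}$ for Gaussian symbols $a=e^{-z\cdot Az}$; see also Viola [V]. The basic example is $g_\lambda(z)=e^{-\lambda|z|^2}$. For $d=1$, the eigenvalues of $\mathrm{Op}(g_\lambda)$ are $\frac1{1+\lambda}\big(\frac{1-\lambda}{1+\lambda}\big)^k$, $k\ge0$ [DK, (1.2)]. Hence in dimension $d$,
$$\|\mathrm{Op}(g_\lambda)\|_{S^q}=n_q(\lambda)^d,\qquad n_q(\lambda)=\big((1+\lambda)^q-|1-\lambda|^q\big)^{-1/q},\qquad n_\infty(\lambda)=\frac1{1+\lambda}.$$

### Known results for arbitrary symbols

The map $\mathrm{Op}:L^p\to S^q$ is bounded exactly when $1\le p\le2$ and $q\ge p'$. Sufficiency follows by interpolation. Simon [S] showed that $p\le 2$ is necessary, and $g_\lambda$ with $\lambda\to\infty$ shows that $q\ge p'$ is necessary. The admissible points $(1/p,1/q)$ form a triangle, and the norm is known on its three edges.

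* **$p=2$.** The norm is $(2\pi)^{-d/2}$, attained at symbols of rank-one operators.
* **$q=\infty$.** The norm and the extremizers are given, in dual form, by Lieb's inequality for Wigner functions [L1].
* **$q=p'$.** Klein and Russo [KR] found the norm for even integers $q$. After partial results in [CMMP], Qiu and Xiong [QX] found it for all $q$ in September 2026.

The last results are stated for the Weyl transform, which differs from $\mathrm{Op}$ by a rescaling and the parity operator. To my knowledge, the norm was not known at any interior point.

### New results

**Theorem 1.** *Let $1\le p\le2$ and $p'\le q\le\infty$. For all $a\in L^p(\mathbb R^{2d})$,*
$$\|\mathrm{Op}(a)\|_{S^q}\le C_{p,q}^{\,d}\,\|a\|_p,\qquad C_{p,q}=\sup_{\lambda>0}\Big(\frac{p\lambda}{\pi}\Big)^{1/p}n_q(\lambda),$$
*and the constant is best possible.*

*Suppose $1<p<2$. If $q=p'$, no nonzero $a$ gives equality. If $q>p'$, equality holds if and only if*
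$$a(z)=c\,e^{i\ell\cdot z}\,g_{\lambda_*}\big(M(z-z_0)\big)$$
*with $c\in\mathbb C$, $\ell,z_0\in\mathbb R^{2d}$ and $M$ a real symplectic matrix. Here $\lambda_*=p'-1$ if $q=\infty$. Otherwise $\lambda_*=\coth s$, where $s$ is the unique positive solution of*
$$\tanh((q-1)s)=(p'-1)\tanh s .$$

For example, $p=3/2$ and $q=4$ give $\lambda_*=\sqrt5$. In all cases $\lambda_*>1$. So the extremizers lie beyond the "phase transition" of [DK] at $\lambda=1$, where $\mathrm{Op}(g_\lambda)$ stops being positive.

For a real positive definite matrix $A$, let $\gamma_A$ be $e^{-z\cdot Az}$ normalized to have integral one.

**Theorem 2.** *Let $A$ have symplectic eigenvalues $\alpha_1,\dots,\alpha_d$, and let $1\le p\le2\le q\le\infty$. Then*
$$\sup_{f\ne0}\frac{\|\mathrm{Op}(f*\gamma_A)\|_{S^q}}{\|f\|_p}=\prod_{j=1}^d\ \sup_{0<\lambda<\alpha_j}\Big(\frac{p\lambda}{\pi}\Big)^{1/p}\Big(1-\frac{\lambda}{\alpha_j}\Big)^{1/p'}n_q(\lambda).$$

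For $p=1$ the left side is $\|\mathrm{Op}(\gamma_A)\|_{S^q}$. The operator norm formula of [DK] for real $A$ is therefore the corner $(p,q)=(1,\infty)$.

For $A=I$ and $d=1$, the dual statement is due to De Palma [DP]. The main novelty is the case where some $\alpha_j>1$. There the map does not preserve positivity, so theorems on Gaussian quantum channels do not apply. A sharp quantum Young inequality appears in the recent preprint [Y]; I have not been able to compare Theorem 2 with its full text.

It is observed in [DK] that compressing a Gaussian beyond $\lambda=1$ makes its quantization more mixed. This holds for every symbol, in a sharp form. For a nonzero Schwartz function $a$, let $h(a)$ be the Shannon entropy of the density $|a|^2/\|a\|_2^2$. Let $\mathsf S(a)$ be the Shannon entropy of the squared singular values of $\mathrm{Op}(a)$, normalized to have sum one.

**Corollary 3.** *If $\lambda>1$ and $h(a)\le h(g_\lambda)=d\log\frac{\pi e}{2\lambda}$, then*
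$$\mathsf S(a)\ge \mathsf S(g_\lambda)=d\big[(N+1)\log(N+1)-N\log N\big],\qquad N=\frac{(\lambda-1)^2}{4\lambda}.$$

For $d=1$, with the entropy hypothesis replaced by the stronger hypothesis on the variance of $|a|^2$, this is the entanglement bound of Giedke et al. [G].

As a complement, Section 6 gives all singular values of $\mathrm{Op}(e^{-z\cdot Az})$ for complex $A$. This includes the quantum degenerate matrices, at which the Cayley transforms in the formulas of [DK] are undefined.

### Method

Gaussian localization, and the comparison of second derivatives through a Hermitian dilation, are used in [QX]. The flow there is related to that of Janson [J]. It concentrates the symbol towards $\lambda=\infty$, which is extremal only when $q=p'$.

We instead localize the *integral kernel*, in the variables $x+y$ and $x-y$ at once, with conjugate exponents. The two resulting second-order terms have no sign separately, but their sum factors as a nonnegative product (Lemma 5). A maximum principle then gives a sharp inequality for kernels (Theorem 7). Passing from symbols to kernels by Beckner's inequality follows Lieb [L1].

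### Standard facts used

**(F1)** The singular values of $\mathrm{Op}(a)$ do not change if $a$ is translated, multiplied by $e^{i\ell\cdot z}$, or composed with a real symplectic matrix. Also $\|\mathrm{Op}(a)\|_{S^2}=(2\pi)^{-d/2}\|a\|_2$. By Williamson's theorem, a positive definite quadratic form is symplectically equivalent to $\sum_j\alpha_j(x_j^2+\xi_j^2)$. The $\alpha_j$ are its symplectic eigenvalues.

**(F2)** For $1<p\le2$, the Fourier transform $L^p(\mathbb R^d)\to L^{p'}(\mathbb R^d)$ attains its norm at every function $c\,e^{-\xi\cdot B\xi+\eta\cdot\xi}$ with $c\neq0$, $B$ real positive definite and $\eta\in\mathbb C^d$ [Be]. For $p<2$ there are no other extremizers [L2].

**(F3)** Let $1<p,m,r<\infty$ with $1/m=1/p-1/r$. On $\mathbb R$, the ratio $\|f*g\|_r/(\|f\|_p\|g\|_{m'})$ is maximal at $f=e^{-cp'v^2}$, $g=e^{-cmv^2}$, for every $c>0$ [Be, BL].

**(F4)** For $f\in C^1(\mathbb R)$, the map $H\mapsto f(H)$ is $C^1$ on Hermitian matrices. If $H=\sum_h hP_h$ is the spectral decomposition, its derivative in the direction $B$ is $\sum_{h,k}\frac{f(h)-f(k)}{h-k}P_hBP_k$. The quotient means $f'(h)$ when $h=k$ [Bh, Theorem V.3.3].

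## 2. A differential inequality for Schatten norms

In Sections 2 and 3 we fix $2<q<\infty$. Put
$$\psi(x)=|x|^{q-2}x,\qquad \theta(\lambda)=\theta_q(\lambda)=-\frac{\lambda\,n_q'(\lambda)}{n_q(\lambda)} .$$
With $N(\lambda)=(1+\lambda)^q-|1-\lambda|^q$, direct computation gives
$$\theta(\lambda)=\frac{\lambda\big(\psi(1+\lambda)+\psi(1-\lambda)\big)}{N(\lambda)},\qquad 1-\theta(\lambda)=\frac{\psi(1+\lambda)-\psi(1-\lambda)}{N(\lambda)}.\tag{1}$$

**Lemma 4.** *The function $\theta$ is a strictly increasing bijection from $(0,\infty)$ onto $(1/q,1/q')$, with $\theta(1)=1/2$. Hence for $q'<r<q$, the function $\lambda^{1/r}n_q(\lambda)$ has a unique maximum point, determined by $\theta(\lambda)=1/r$.*

*Proof.* For $\lambda=\coth s$, formula (1) gives
$$\frac{\theta}{1-\theta}=\frac{\tanh((q-1)s)}{\tanh s}.\tag{2}$$
The logarithmic derivative of the right side is $\frac{2(q-1)}{\sinh(2(q-1)s)}-\frac2{\sinh 2s}$. This is negative because $\sinh(x)/x$ increases. So (2) decreases from $q-1$ to $1$ as $s$ runs over $(0,\infty)$. Thus $\theta$ increases from $1/2$ to $1/q'$ on $(1,\infty)$. Finally, $n_q(1/\lambda)=\lambda n_q(\lambda)$ gives $\theta(1/\lambda)=1-\theta(\lambda)$. ∎

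Define continuous functions on $\mathbb R^2$ by
$$E(x,y)=\frac{|x|^q-|y|^q}{x-y}\cdot\frac{x+y}2,\qquad F(x,y)=\frac{(\psi(x)+\psi(y))(x+y)}4,$$
where $E(x,x)=q|x|^q$.

**Lemma 5.** *Let $\lambda>0$ and $1/r=\theta(\lambda)$. For all real $x,y$,*
$$D(x,y):=\lambda\Big(\frac{E(x,y)}r-F(x,y)\Big)+\frac1\lambda\Big(\frac{E(-x,y)}{r'}-F(-x,y)\Big)\ge0 .$$

*Proof.* The function $D$ is continuous, symmetric, positively homogeneous, and invariant under $(x,y)\mapsto(-x,-y)$. So it suffices to take $x=1+\rho$ and $y=1-\rho$ with $\rho>0$. Write $N=N(\rho)$. By (1),
$$E(x,y)=\frac N{2\rho},\quad F(x,y)=\frac{N\theta(\rho)}{2\rho},\quad E(-x,y)=\frac{N\rho}2,\quad F(-x,y)=\frac{N\rho\,(1-\theta(\rho))}2 .$$
Therefore
$$D(x,y)=\frac N2\Big(\frac\lambda\rho-\frac\rho\lambda\Big)\big(\theta(\lambda)-\theta(\rho)\big),$$
which is nonnegative by Lemma 4. ∎

**Lemma 6.** *Let $\lambda>0$ and $1/r=\theta(\lambda)$. Let $T=(T_{ij})$ be a nonzero complex square matrix and let $x_i,y_j$ be real numbers. Put $v_{ij}=(x_i+y_j)/2$, $u_{ij}=(x_i-y_j)/2$ and*
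$$\Phi(t,\sigma,\tau)=\log\Big\|\Big(T_{ij}\,e^{\sigma v_{ij}+\tau u_{ij}-t(\lambda v_{ij}^2+u_{ij}^2/\lambda)}\Big)_{ij}\Big\|_{S^q}.$$
*Then $\Phi\in C^2(\mathbb R^3)$ and*
$$\Phi_t+\lambda\Big(\frac{\Phi_{\sigma\sigma}}r+\Phi_\sigma^2\Big)+\frac1\lambda\Big(\frac{\Phi_{\tau\tau}}{r'}+\Phi_\tau^2\Big)\ge0 .\tag{3}$$

*Proof.* Set
$$H=\begin{pmatrix}0&T\\T^*&0\end{pmatrix},\qquad Z=\begin{pmatrix}\mathrm{diag}(x_i)&0\\0&\mathrm{diag}(y_j)\end{pmatrix},\qquad \Gamma=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.$$
Then $\operatorname{Tr}|H|^q=2\|T\|_{S^q}^q$. The gradient of $\operatorname{Tr}|H|^q$ is $q\psi(H)$, so $\Phi$ is $C^2$ by (F4).

*Reductions.* By absorbing the exponential into $T$, it suffices to prove (3) at the origin. We may also assume $\operatorname{Tr}|H|^q=1$. Shifting all $x_i$ by one constant and all $y_j$ by another replaces $(v,u)$ by $(v-v_0,u-u_0)$, with $v_0,u_0$ arbitrary. This replaces $\Phi$ by
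$$\Phi\big(t,\ \sigma+2t\lambda v_0,\ \tau+2tu_0/\lambda\big)-\sigma v_0-\tau u_0-t(\lambda v_0^2+u_0^2/\lambda),$$
and leaves the left side of (3) at the origin unchanged. So we may assume $\Phi_\sigma=\Phi_\tau=0$ there.

*The variable $v$.* Write $Z\circ H=(ZH+HZ)/2$. Multiplying the entries of $T$ by $v_{ij}$ replaces $H$ by $Z\circ H$. Let $H=\sum_hhP_h$, and put $\mu(h,k)=\|P_hZP_k\|_{S^2}^2$. For $H_\sigma=e^{\sigma Z/2}He^{\sigma Z/2}$,
$$\frac1q\frac{d}{d\sigma}\operatorname{Tr}|H_\sigma|^q=\operatorname{Tr}\big(\psi(H_\sigma)(Z\circ H_\sigma)\big)=\operatorname{Tr}\big(|H_\sigma|^qZ\big).$$
Differentiate once more, using (F4). Since $\Phi_\sigma=0$, we get
$$\Phi_{\sigma\sigma}=\sum_{h,k}\mu(h,k)E(h,k).$$
The term $\lambda v_{ij}^2$ in the exponent contributes to $\Phi_t$ the amount
$$-\lambda\operatorname{Tr}\big(\psi(H)\,[Z\circ(Z\circ H)]\big)=-\lambda\operatorname{Tr}\big((Z\circ\psi(H))(Z\circ H)\big)=-\lambda\sum_{h,k}\mu(h,k)F(h,k).$$

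*The variable $u$.* The same computation applies with the Hermitian matrix $\Gamma Z$ in place of $Z$, and $1/\lambda$ in place of $\lambda$. Since $\Gamma H\Gamma=-H$, we have $P_h\Gamma=\Gamma P_{-h}$. So $\mu(h,k)$ is replaced by $\mu(-h,k)$.

The left side of (3) is therefore $\sum_{h,k}\mu(h,k)D(h,k)$, which is nonnegative by Lemma 5. ∎

## 3. A sharp inequality for integral kernels

For a function $k$ of $w=(v,u)\in\mathbb R^d\times\mathbb R^d$, let $T_k$ be the operator with kernel $k\big(\frac{x+y}2,\frac{x-y}2\big)$. Then
$$\|T_k\|_{S^q}\le\|T_k\|_{S^2}=2^{d/2}\|k\|_2.\tag{4}$$

Fix $\lambda_1,\dots,\lambda_d>0$ and put
$$\frac1{r_j}=\theta(\lambda_j),\qquad Q(w)=\sum_j\Big(\lambda_jv_j^2+\frac{u_j^2}{\lambda_j}\Big),\qquad G=e^{-Q}.$$
Let $\|k\|_X$ be the iterated Lebesgue norm with exponent $r_j$ in $v_j$ and exponent $r_j'$ in $u_j$. The variables are ordered so that the exponents are nondecreasing from the outermost integral to the innermost.

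**Theorem 7.** *For every nonzero Schwartz function $k$,*
$$\mathcal R(k):=\frac{\|T_k\|_{S^q}}{\|k\|_X}\le\mathcal R(G).$$

*Proof.* **Step 1: reduction.** It suffices to treat $k=e^\varphi G$ with $\varphi\in C_c^\infty(\mathbb R^{2d};\mathbb C)$.

Indeed, given $k$, define $k_m=G$ on $\{|w|>m\}$. On $\{|w|\le m\}$, put $k_m=k$ where $|k|\ge G/m$, and $k_m=G/m$ elsewhere. Then $k_m=e^{\varphi_m}G$ with $\varphi_m$ bounded, measurable and compactly supported. Also $k_m\to k$ pointwise and $|k_m|\le|k|+G$. By dominated convergence, $k_m\to k$ in $L^2$ and in $X$. Mollifying $\varphi_m$ approximates $k_m$ in the same two norms. By (4), $\mathcal R$ is continuous under these approximations.

Fix such a $\varphi$. Relabel the variables as $w_1,\dots,w_n$, with $n=2d$, from outermost to innermost. Call their exponents $s_1\le\dots\le s_n$, and write $Q=\sum_i c_iw_i^2$. For $t>0$ and $\zeta\in\mathbb R^n$ put
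$$k_{t,\zeta}=e^{\varphi+\zeta\cdot w-tQ},\qquad \Phi=\log\|T_{k_{t,\zeta}}\|_{S^q},\qquad \Psi=\log\|k_{t,\zeta}\|_X .$$
Let $U=\Phi-\Psi-\log\mathcal R(G)$. We must show $U(1,0)\le0$. With $\partial_i=\partial/\partial\zeta_i$, define
$$\mathcal Lf=\partial_tf+\sum_{i=1}^nc_i\Big(\frac{\partial_i^2f}{s_i}+(\partial_if)^2\Big).$$

**Step 2: $\mathcal L\Psi\le0$.** Put $\Psi_n=\log|k_{t,\zeta}|$, and define $\Psi_{l-1}$ recursively by
$$e^{s_l\Psi_{l-1}}=\int e^{s_l\Psi_l}\,dw_l .$$
Then $\Psi_0=\Psi$. Since $\varphi$ is bounded, all these integrands are comparable to Gaussians, and we may differentiate in $(t,\zeta)$ under the integrals.

Give $\mathbb R^n$ the probability measure under which $w_l$, conditioned on $w_1,\dots,w_{l-1}$, has density $e^{s_l(\Psi_l-\Psi_{l-1})}$. Let $\mathbb E_l$ denote conditional expectation given $w_1,\dots,w_l$. For the derivative $\partial$ in any one parameter,
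$$\partial\Psi_{l-1}=\mathbb E_{l-1}\partial\Psi_l,\qquad \partial^2\Psi_{l-1}=\mathbb E_{l-1}\partial^2\Psi_l+s_l\,\mathbb E_{l-1}(\partial\Psi_l-\partial\Psi_{l-1})^2 .$$
Hence $\partial_t\Psi=-\mathbb EQ$ and $\partial_i\Psi_l=\mathbb E_lw_i$. The martingale $\mathbb E_lw_i$ is constant for $l\ge i$. So
$$\partial_i^2\Psi=\sum_{l\le i}s_l\,\mathbb E(\mathbb E_lw_i-\mathbb E_{l-1}w_i)^2\le s_i\operatorname{Var}(w_i).$$
It follows that $\mathcal L\Psi\le-\mathbb EQ+\sum_ic_i\mathbb Ew_i^2=0$.

**Step 3: $\Phi$ is a locally uniform limit of $C^2$ functions $\Phi_m$ with $\mathcal L\Phi_m\ge0$.** Divide $[-m,m]^d$ into cubes of side $1/m$. On each product of two cubes, replace the kernel of $T_{k_{t,\zeta}}$ by its value at the centre. Set the kernel to zero elsewhere. Let $\Phi_m$ be the logarithm of the $S^q$ norm of the resulting operator.

This norm is $m^{-d}$ times the $S^q$ norm of the matrix of sampled values. Apply Lemma 6 to that matrix once for each $j=1,\dots,d$, using $\lambda_j$ and the $j$-th coordinates of the centres. The sum of the $d$ inequalities is $\mathcal L\Phi_m\ge0$.

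The step kernels converge in $L^2$, uniformly for $(t,\zeta)$ in compact sets. So $\Phi_m\to\Phi$ locally uniformly, by (4).

**Step 4: $U(t,\zeta)\to0$ as $t+|\zeta|\to\infty$ with $t\ge1$.** The ratio $\mathcal R$ is invariant under multiplication by constants and under translations of $w$. It is also invariant under $k\mapsto k(\delta\,\cdot)$ for $\delta>0$: both norms are multiplied by $\delta^{-d}$, since $1/r_j+1/r_j'=1$. Completing the square, with $b_i=\zeta_i/(2tc_i)$, gives
$$\mathcal R(k_{t,\zeta})=\mathcal R\big(e^{\varphi(b+w/\sqrt t)-\varphi(b)}G(w)\big).$$
If $t+|\zeta|\to\infty$, then $t+|b|\to\infty$. Since $\varphi$ is Lipschitz and compactly supported, the exponent tends to zero pointwise and stays bounded. So the function on the right tends to $G$ in $L^2$ and in $X$.

**Step 5: maximum principle.** Suppose $U(1,0)=3\varepsilon>0$. By Step 4 there is $L>1$ such that $U<\varepsilon$ on the part of the cylinder $[1,L]\times\{|\zeta|\le L\}$ where $t=L$ or $|\zeta|=L$. For large $m$, the function $U_m=\Phi_m-\Psi-\log\mathcal R(G)$ is also less than $\varepsilon$ there, and $U_m(1,0)>2\varepsilon$.

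So $U_m-\varepsilon/t$ attains its maximum over the cylinder at a point with $1\le t<L$ and $|\zeta|<L$. At this point
$$\partial_i\Phi_m=\partial_i\Psi,\qquad \partial_i^2U_m\le0,\qquad \partial_tU_m\le-\varepsilon/t^2 .$$
Therefore
$$\mathcal L\Phi_m-\mathcal L\Psi=\partial_tU_m+\sum_i\frac{c_i}{s_i}\,\partial_i^2U_m<0 .$$
This contradicts Steps 2 and 3. ∎

## 4. Proofs of Theorem 1 and Corollary 3

### The constant

Since $\|g_\lambda\|_p=(\pi/(p\lambda))^{d/p}$, no constant smaller than $C_{p,q}^d$ is possible.

If $p=1$, then $q=\infty$ and $C_{1,\infty}=1/\pi$. The inequality holds because the quantization of a point mass is $\pi^{-d}$ times a unitary operator.

Let $1<p\le2$. We have $\mathrm{Op}(a)=T_{k_a}$, where
$$k_a(v,u)=(2\pi)^{-d}\int a(v,\xi)e^{2i\xi\cdot u}\,d\xi .$$
Let $B_p$ be the $L^p\to L^{p'}$ norm of this Fourier transform in $\xi$. Write $\|\cdot\|_{L^p_vL^{p'}_u}$ for the iterated norm with $v$ outermost. We claim that
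$$\|\mathrm{Op}(a)\|_{S^q}\le B_p^{-1}C_{p,q}^d\,\|k_a\|_{L^p_vL^{p'}_u}\le C_{p,q}^d\|a\|_p .\tag{5}$$
The second inequality follows from the definition of $B_p$. By density, it suffices to prove the first for Schwartz $a$.

Suppose first that $p'<q<\infty$. Then $q'<p<q$, so Lemma 4 gives $\lambda_*$ with $\theta(\lambda_*)=1/p$. It is the unique point at which the supremum defining $C_{p,q}$ is attained. For $p<2$, formula (2) shows that it is the number in the theorem.

Apply Theorem 7 with all $\lambda_j=\lambda_*$, so that $X=L^p_vL^{p'}_u$. For $a=g_{\lambda_*}$ the function $k_a$ is a multiple of $G$, and $\|k_a\|_X=B_p\|a\|_p$ by (F2). Hence $\mathcal R(G)=B_p^{-1}C_{p,q}^d$, which proves (5).

For $q=p'$, let $q\downarrow p'$ and use $C_{p,q}\le C_{p,p'}$. For $q=\infty$, note that the functions $\lambda^{1/p}n_q(\lambda)$ with $q>p'$ extend continuously by zero to $[0,\infty]$. As $q\uparrow\infty$ they decrease to the continuous function $\lambda^{1/p}n_\infty(\lambda)$. By Dini's theorem $C_{p,q}\to C_{p,\infty}$, and (5) passes to the limit.

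### The extremizers

Let $1<p<2$ and suppose $a\ne0$ gives equality. Then the second inequality in (5) is an equality. By (F2), for almost every $v$ the function $a(v,\cdot)$ is zero or a Gaussian with real quadratic part.

By (F1) the same holds for $a\circ M$, for every symplectic $M$. The symplectic group acts transitively on nonzero vectors, so we obtain:

> For each direction, on almost every line in that direction, $a$ agrees almost everywhere either with $0$ or with a function $t\mapsto e^{-\beta t^2+\eta t+c}$, where $\beta>0$ and $\eta,c\in\mathbb C$.

In particular, $\{a\ne0\}$ is invariant up to null sets under every translation. It has positive measure, so $a\neq0$ almost everywhere.

*The modulus.* The function $P=\log|a|$ is quadratic on almost every line parallel to a coordinate axis. Any measurable function with this property agrees almost everywhere with a polynomial. Indeed, by Fubini's theorem, for almost every triple $(t_0,t_1,t_2)$ we have
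$$P(t,z')=\sum_{i=0}^2 l_i(t)P(t_i,z')\quad\text{a.e.},$$
where the $l_i$ are the Lagrange interpolation polynomials. For almost every triple, the functions $P(t_i,\cdot)$ have the same property in one variable fewer, so induction applies. The resulting polynomial has degree at most two along every direction. Hence it has degree at most two.

*The phase.* Let $\chi=a/|a|$. For each $y$ we have $\chi(z+y)\chi(z-y)=\chi(z)^2$ for almost every $z$. Hence
$$\chi(z)\chi(z')=\chi\big((z+z')/2\big)^2\quad\text{for almost every }(z,z').$$
Integrate in $z'$ against a test function $\phi$ with $\int\chi\phi\ne0$. This shows that $\chi$ agrees almost everywhere with a smooth function. Applying $\nabla_z-\nabla_{z'}$ to the identity then shows that $\nabla\chi/\chi$ is constant.

Since $a\in L^p$, we conclude that $a=c\,e^{i\ell\cdot z}e^{-(z-z_0)\cdot A(z-z_0)}$ with $A$ real positive definite. Let $\lambda_j$ be the symplectic eigenvalues of $A$. By (F1),
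$$\frac{\|\mathrm{Op}(a)\|_{S^q}}{\|a\|_p}=\prod_j\Big(\frac{p\lambda_j}\pi\Big)^{1/p}n_q(\lambda_j).$$
For $q>p'$ this equals $C_{p,q}^d$ exactly when every $\lambda_j=\lambda_*$. (For $q=\infty$, the function $\lambda^{1/p}/(1+\lambda)$ has its only maximum at $p'-1$.) For $q=p'$, each factor is strictly increasing by Lemma 4, so equality is impossible. This proves Theorem 1. ∎

### Proof of Corollary 3

For small $\varepsilon>0$, put $1/q=1/2-\varepsilon$ and $1/p=\theta_q(\lambda)$. By Lemma 4, $q'<p<2$, and $g_\lambda$ is extremal in Theorem 1 for this pair. By (1), $\theta_q(\lambda)$ is smooth in $q$ and equals $1/2$ at $q=2$. So $1/p=1/2+c\varepsilon+o(\varepsilon)$ with $c\ge0$.

A Schwartz symbol gives rapidly decreasing singular values, so both norms can be differentiated in the exponent. This gives
$$\log\frac{\|\mathrm{Op}(a)\|_{S^q}}{\|a\|_p}=-\frac d2\log2\pi-\varepsilon\big(\mathsf S(a)+c\,h(a)\big)+o(\varepsilon).$$
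Comparing with the same expansion for $g_\lambda$, we get
$$\mathsf S(a)-\mathsf S(g_\lambda)\ge c\,\big(h(g_\lambda)-h(a)\big)\ge0.$$
Finally, $\mathsf S(g_\lambda)$ is $d$ times the entropy of a geometric distribution with ratio $\big(\frac{\lambda-1}{\lambda+1}\big)^2$, whose mean is $N$. ∎

## 5. Proof of Theorem 2

By (F1) we may assume $z\cdot Az=\sum_j\alpha_j(x_j^2+\xi_j^2)$.

**Lower bound.** Given $0<\lambda_j<\alpha_j$, define $\beta_j$ by $1/\lambda_j=1/\alpha_j+1/\beta_j$, and put $f_\beta=\exp\big(-\sum_j\beta_j(x_j^2+\xi_j^2)\big)$. Then
$$f_\beta*\gamma_A=\prod_j\frac{\lambda_j}{\beta_j}\,e^{-\lambda_j(x_j^2+\xi_j^2)},\qquad \frac{\lambda_j}{\beta_j}=1-\frac{\lambda_j}{\alpha_j}.$$
Hence
$$\frac{\|\mathrm{Op}(f_\beta*\gamma_A)\|_{S^q}}{\|f_\beta\|_p}=\prod_j\Big(\frac{p\lambda_j}\pi\Big)^{1/p}\Big(1-\frac{\lambda_j}{\alpha_j}\Big)^{1/p'}n_q(\lambda_j).\tag{6}$$

**Upper bound for $1<p\le2<q<\infty$.** We show that some $f_\beta$ is extremal. The function $(1-\lambda/\alpha_j)(1-\theta(\lambda))$ decreases from $1/q'$ to $0$ on $(0,\alpha_j)$. Since $1/q'>1/p'$, we can choose $\lambda_j$ at which it equals $1/p'$.

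With $1/r_j=\theta(\lambda_j)$, this choice says $\lambda_j/\beta_j=r_j'/p'$. In particular $r_j>p$. Define $m_j\in(1,\infty)$ by
$$\frac1{m_j}=\frac1p-\frac1{r_j}=\frac1{r_j'}-\frac1{p'} .$$
Then $1/\alpha_j=\beta_j^{-1}(p'/r_j'-1)$, that is,
$$\alpha_j/m_j=\beta_j/p'.\tag{7}$$

For Schwartz $f$ we have $k_{f*\gamma_A}=\big(\prod_jY_jM_j\big)k_f$. Here $Y_j$ is convolution in $v_j$ with $(\alpha_j/\pi)^{1/2}e^{-\alpha_jv_j^2}$, and $M_j$ is multiplication by $e^{-u_j^2/\alpha_j}$. Relation (7) has two consequences.

* By (F3), $Y_j:L^p(\mathbb R)\to L^{r_j}(\mathbb R)$ attains its norm at $e^{-\beta_jv^2}$.
* By the equality case of Hölder's inequality, $M_j:L^{p'}(\mathbb R)\to L^{r_j'}(\mathbb R)$ attains its norm at $e^{-u^2/\beta_j}$.

Let $K$ be the product of these $2d$ norms. Take $X$ and $G$ as in Section 3. Let $X_0$ be the iterated norm with the same order of variables as $X$, but with exponent $p$ in every $v_j$ and $p'$ in every $u_j$.

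Each $Y_j$ and $M_j$ keeps its bound when it acts on one variable of an iterated norm. This follows from Minkowski's integral inequality in the inner variables and monotonicity in the outer ones. Minkowski's inequality also gives $\|\cdot\|_{X_0}\le\|\cdot\|_{L^p_vL^{p'}_u}$, because $p\le p'$. With Theorem 7 we obtain
$$\begin{aligned}\|\mathrm{Op}(f*\gamma_A)\|_{S^q}&\le\mathcal R(G)\|k_{f*\gamma_A}\|_X\le\mathcal R(G)K\|k_f\|_{X_0}\\&\le\mathcal R(G)K\|k_f\|_{L^p_vL^{p'}_u}\le\mathcal R(G)KB_p\|f\|_p .\end{aligned}$$
For $f=f_\beta$, the function $k_f$ is a multiple of $\prod_je^{-\beta_jv_j^2}e^{-u_j^2/\beta_j}$, and $k_{f*\gamma_A}$ is a multiple of $G$. So all four inequalities are equalities. Thus $f_\beta$ is extremal, and (6) gives the formula.

**Endpoints.** For $p>1$, the case $q=2$ follows by letting $q\downarrow2$ and using $n_q\le n_2$. The case $q=\infty$ follows from Dini's theorem on $[0,\alpha_j]$, as in Section 4. For $p=1$, the triangle inequality and (F1) give the upper bound
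$$\|\mathrm{Op}(\gamma_A)\|_{S^q}=\prod_j\frac{\alpha_j}{\pi}\,n_q(\alpha_j).$$
This is the limit of (6) as $\lambda_j\uparrow\alpha_j$. ∎

## 6. Complement: all complex Gaussians

Let $\omega=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$. Let $A=R+iJ$, where $R$ and $J$ are real symmetric and $R>0$. Put
$$V=\tfrac12\big(R+(J-\omega)^{\mathsf T}R^{-1}(J-\omega)\big).$$

**Proposition 8.** *The symplectic eigenvalues $\nu_j$ of $V$ are at least $1$. Write $\nu_j=\frac12(\lambda_j+\lambda_j^{-1})$ with $0<\lambda_j\le1$. Then $T=\mathrm{Op}(e^{-z\cdot Az})$ has singular values*
$$(\det R)^{-1/4}\prod_{j=1}^d\frac{\sqrt{\lambda_j}}{1+\lambda_j}\Big(\frac{1-\lambda_j}{1+\lambda_j}\Big)^{k_j},\qquad k\in\mathbb N_0^d,$$
*with $0^0=1$. Hence $\|T\|_{S^q}=(\det R)^{-1/4}\prod_j\sqrt{\lambda_j}\,n_q(\lambda_j)$ for all $0<q\le\infty$.*

*Proof.* By the composition formula for Gaussian symbols [DK], $T^*T=c\,\mathrm{Op}(e^{-z\cdot Cz})$ with $c>0$ and $C$ real positive definite. For $b\in\mathbb R^{2d}$, let $L=\mathrm{Op}(b\cdot z)$. Then
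$$\frac{\|TL\|_{S^2}^2}{\|T\|_{S^2}^2}=\frac{\operatorname{Tr}(T^*TL^2)}{\operatorname{Tr}(T^*T)}=\tfrac12\,b\cdot C^{-1}b .$$

By the Moyal formula, $TL$ has symbol $\big(z\cdot(1-iA\omega)b\big)e^{-z\cdot Az}$. Also $1-iA\omega=(J-\omega-iR)\omega$. The normalized density $e^{-2z\cdot Rz}$ has covariance $(4R)^{-1}$. So by (F1) the same quotient equals $\frac12(\omega b)\cdot V\omega b$.

Thus $C^{-1}=\omega^{\mathsf T}V\omega$, and $C$ has symplectic eigenvalues $1/\nu_j$. The eigenvalues of $T^*T$ are therefore proportional to $\prod_j\big(\frac{\nu_j-1}{\nu_j+1}\big)^{k_j}$. Positivity forces $\nu_j\ge1$, and then $\frac{\nu_j-1}{\nu_j+1}=\big(\frac{1-\lambda_j}{1+\lambda_j}\big)^2$. The prefactor is fixed by $\|T\|_{S^2}=2^{-d}(\det R)^{-1/4}$ and $\sqrt\lambda\,n_2(\lambda)=1/2$. ∎
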